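# Diffusion limits, cutoff and optimal scaling for the Langevin algorithm from an arbitrary initial state

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pillai, Stuart and Thiéry studied the Metropolis-adjusted Langevin algorithm (MALA) for $N$-dimensional approximations of a measure having a density with respect to a Gaussian measure on a Hilbert space. They proved a diffusion limit for the stationary chain with step size of order $N^{-1/3}$. Under the same assumptions on the target, we treat arbitrary initial states and all step sizes between $N^{-2/3}$ and $O(N^{-1/3})$. We obtain the diffusion limit, and we determine the total variation distance to the target at every iteration, up to an error tending to zero. This gives a necessary and sufficient condition for cutoff. It also allows the mixing time itself to be minimized over all step sizes. From a typical initial state the minimum is asymptotic to an explicit constant times $N^{1/3}\log N$, and it is attained at acceptance probability $0.574$. From an overdispersed state the optimal acceptance probability is $0.508$. From an underdispersed state the minimum is asymptotic to an explicit multiple of $\sqrt N\log N/\sqrt{\log\log N}$. No convexity or spectral gap is assumed.

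## 1. Introduction

MALA samples a density $\pi^N$ on $\mathbb R^N$ by proposing one Euler step, of size $\delta$, of a Langevin diffusion and applying the Metropolis–Hastings test. Small steps achieve little and large steps are rejected. For large $N$ one would like to know the best $\delta$ and the number of iterations that it requires.

Roberts and Rosenthal [17] approached this question for product targets through a diffusion limit. With $\delta=\ell N^{-1/3}$, each coordinate of the stationary chain converges to a Langevin diffusion, whose speed $h(\ell)$ is greatest when the mean acceptance probability is $0.574$. Pillai, Stuart and Thiéry [16] proved the corresponding Hilbert space limit for approximations of the nonproduct measures

$$\frac{d\pi}{d\pi_0}\propto e^{-\Psi},\qquad \pi_0=\mathrm N(0,\mathcal C),\tag{1.1}$$

and Pillai [15] extended it to proximal proposals. These theorems leave two questions open. They assume that the chain already has law $\pi^N$. They also concern a bounded time interval and a weak topology, so they do not give the mixing time.

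On the first question, Christensen, Roberts and Rosenthal [8] showed that for a Gaussian target the chain with $\delta\asymp N^{-1/3}$ freezes near the mode, and they found a fluid limit at $\delta\asymp N^{-1/2}$. Jourdain, Lelièvre and Miasojedow [10] argued formally that for product targets the right scale depends on the sign of a certain moment. For (1.1), the closest result is that of Kuntz, Ottobre and Stuart [12]. They prove a nonstationary diffusion limit for $\delta=\ell N^{-1/2}$ when $\nabla\Psi$ is bounded, and they ask whether this boundedness can be removed.

On the second question, Roberts and Rosenthal [18] deduced complexity bounds in a weak metric from diffusion limits. Total variation bounds from warm starts are known for strongly log-concave targets [7, 21], including order $N^{1/3}$ for the standard Gaussian [7], and lower bounds from poor starts are given in [13]. These bounds do not identify the constants on which the tuning rule depends. Cutoff is known for several classes of Langevin diffusions [3, 6, 14] and for independence samplers [5]. We know of no earlier cutoff theorem for MALA at the scale $N^{-1/3}$, even for a Gaussian target.

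This paper answers both questions for the targets of [16]. Our main theorem has two parts. The first is a diffusion limit that contains those of [16] and [12], without the boundedness assumption of the latter. The second reduces the total variation distance between the chain and $\pi^N$ to a distance between two laws on $\mathbb R^2$. It follows that $0.574$ minimizes the true mixing time from a typical state, and that other initial states have other optima.

Section 2 gives the setting and the results. Section 3 proves them, using estimates that are established in Section 4. Section 5 lists some remaining questions.

## 2. Main theorem

We use the following notation.

- $L=\log N$ and $f(y)=1\wedge e^y$. The variable $Z$ is standard normal, with distribution function $\Phi$.
- The constants $c,C>0$, and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, do not depend on $N$ or on the current state. Inequalities are asserted for large $N$.
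- $N^{o(1)}$ denotes a quantity whose modulus is bounded by a deterministic sequence that is $O(N^c)$ for every $c>0$. "With high probability" (w.h.p.) means with probability tending to one.

### 2.1. The target measure

Let $\mathcal C\varphi_j=\lambda_j^2\varphi_j$, where $(\varphi_j)$ is an orthonormal basis of a Hilbert space. For $x=\sum x_j\varphi_j$ put $\|x\|_r^2=\sum j^{2r}x_j^2$ and $\|x\|_{\mathcal C}^2=\sum\lambda_j^{-2}x_j^2$. Let $\mathcal H^r$ be the space with norm $\|\cdot\|_r$. The following assumption is in force throughout. It is implied by Assumption 2.1 of [16].

**Assumption 2.1.** We have $\lambda_j\asymp j^{-\kappa}$ and $0\le s<\kappa-\frac12$. The function $\Psi:\mathcal H^s\to\mathbb R$ is bounded below and differentiable, and $\nabla\Psi:\mathcal H^s\to\mathcal H^{-s}$ is globally Lipschitz.

### 2.2. Finite dimensional approximation

Let $P^N$ project onto $X^N=\operatorname{span}(\varphi_1,\dots,\varphi_N)$. We identify $x\in X^N$ with the vector $u=(x_j/\lambda_j)_{j\le N}\in\mathbb R^N$. If $A=\operatorname{diag}(j^s\lambda_j)$, then $|u|=\|x\|_{\mathcal C}$, $|Au|=\|x\|_s$, and the Hilbert–Schmidt norm $\|A\|_{\rm HS}$ is bounded in $N$. The approximate target is

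$$\pi^N(du)\propto e^{-U(u)}du,\qquad U(u)=\tfrac12|u|^2+V(u),\qquad V(u)=\Psi(x).$$

The gradient $g=\nabla V$ satisfies

$$|A^{-1}g(u)|\lesssim1+|Au|,\qquad |A^{-1}(g(u)-g(v))|\lesssim|A(u-v)|.\tag{2.1}$$

Let $\gamma_n=\mathrm N(0,I_n)$. The functions $e^{-\Psi\circ P^N}$ are uniformly bounded and converge to $e^{-\Psi}$ on $\mathcal H^s$, which has full $\pi_0$-measure. Hence

$$\pi^N\lesssim\gamma_N,\qquad \|\pi^N-\pi^m\otimes\gamma_{N-m}\|_{\rm TV}\to0\quad\text{as }N\ge m\to\infty.\tag{2.2}$$

### 2.3. The algorithm

As in [16], the proposal from $u$ is

$$v=(1-\delta)u-\delta g(u)+\sqrt{2\delta}\,\xi,\qquad \xi\sim\gamma_N.$$

If $q(u,v)$ is its density, it is accepted with probability $f(Q)$, where

$$Q=\log\frac{\pi^N(v)q(v,u)}{\pi^N(u)q(u,v)}=U(u)-U(v)+\tfrac12\langle v-u,\nabla U(u)+\nabla U(v)\rangle-\tfrac\delta4\big(|\nabla U(v)|^2-|\nabla U(u)|^2\big).$$

For $\delta\le4$, Taylor's formula and (2.1) give

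$$|Q-Q^\circ|\lesssim|A(v-u)|^2+\delta(1+|Au|^2),\qquad Q^\circ:=-\tfrac\delta4(|v|^2-|u|^2).\tag{2.3}$$

We write $x^{k,N}$, or $u^k$, for the chain started at a deterministic point $x^N\in X^N$. Let $J_k$ be the number of acceptances in the first $k$ steps. Let $z^N$ be the piecewise linear path with $z^N(k\delta)=x^{k,N}$. The distance to equilibrium and the mixing time are

$$D_N(k)=\|\operatorname{Law}(x^{k,N})-\pi^N\|_{\rm TV}\in[0,1],\qquad k_N(\varepsilon)=\min\{k:D_N(k)\le\varepsilon\}.$$

The function $D_N$ is nonincreasing. There is *cutoff* if $k_N(\varepsilon)\sim k_N(\varepsilon')$ for all $\varepsilon,\varepsilon'\in(0,1)$.

### 2.4. The radial variable

Put $\sigma^2=\delta^3N/2$. When $\Psi=0$,

$$Q=\tfrac{\delta^2}2(|u|^2-N)-\tfrac{\delta^3}4|u|^2-\tfrac{\delta^{3/2}(1-\delta)}{\sqrt2}\langle u,\xi\rangle-\tfrac{\delta^2}2(|\xi|^2-N).\tag{2.4}$$

If $b$ denotes the first term, this suggests approximating $Q$ by $G_b=b-\sigma^2/2+\sigma Z$. For $\sigma\ge0$ we therefore define

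$$a(b)=\mathbb Ef(G_b),\qquad H(b)=\frac{\mathbb E[G_bf(G_b)]}{a(b)},$$

$$a_0=a(0)=2\Phi(-\sigma/2),\qquad \theta=H'(0)=\mathbb E[(Z-\sigma/2)^2\mid Z>\sigma/2].$$

The initial state enters through

$$S_N=\frac{\|x^N\|_{\mathcal C}^2}N,\qquad w_N=\frac{\|x^N\|^2_{\mathcal C}-N}{\sqrt{2N}},\qquad b_N=\sigma\sqrt\delta\,w_N=\tfrac{\delta^2}2(\|x^N\|_{\mathcal C}^2-N).$$

An accepted move changes $b$ by $-2\delta Q^\circ$, and on average it shrinks the component of $u$ along $u^0$ by a factor close to $1-\delta$. This leads to the definitions

$$\beta'=-2H(\beta),\quad\beta(0)=b_N,\qquad \mu(\tau)=\Big(\|x^N\|_{\mathcal C}\,e^{-\tau},\ \frac{\beta(\tau)}{\sigma\sqrt\delta}\Big),\qquad \Gamma(\tau)=\int_0^\tau\frac{dt}{a(\beta(t))}.$$

Informally, $\mu(\tau)\in\mathbb R^2$ is the displacement of that component and of the squared radius after $\tau/\delta$ acceptances, in units of their stationary standard deviations. These acceptances take about $\Gamma(\tau)/\delta$ steps.

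The factor $\theta$ slows the radial relaxation. The product $a_0\theta$ also appears in the analysis of the random walk algorithm in [10], and Shkeir and Grafke [20] find a similar second speed for a stationary chain on a sphere.

### 2.5. Statement of main theorem

**Assumption 2.2.** We have $N^{-2/3}\le\delta\lesssim N^{-1/3}$, and $x^N\to x$ in $\mathcal H^s$.

In particular one may take $x^N=P^Nx$ for any $x\in\mathcal H^s$. The sequence $S_N$ need not be bounded. Under this assumption Lemma 4.1 gives

$$\sqrt N\lesssim|\mu(0)|\le N^C,\qquad e^{-2t}|\mu_i(\tau)|\le|\mu_i(\tau+t)|\le e^{-ct}|\mu_i(\tau)|\quad(i=1,2,\ t\ge0).\tag{2.5}$$

So there is a unique $\tau_N$ with $|\mu(\tau_N)|=1$, and $\tau_N\asymp L$.

**Theorem 2.3 (Main theorem).** *Let Assumptions 2.1 and 2.2 hold.*

1. *Suppose that $\sigma\to\sigma_\infty$ and $b_N\to b_\infty\in[-\infty,\infty]$. For every $T$, the path $z^N$ converges weakly in $C([0,T];\mathcal H^s)$ to the solution of*
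$$dz=-a(b(t))\big(z+\mathcal C\nabla\Psi(z)\big)dt+\sqrt{2a(b(t))}\,dW,\qquad \dot b=-2a(b)H(b),$$
*with $z(0)=x$ and $b(0)=b_\infty$. Here $W$ is a Brownian motion with covariance $\mathcal C$, and $a,H$ are taken at $\sigma_\infty$. We read $a(b(t))$ as $1$ if $b_\infty=\infty$ and as $0$ if $b_\infty=-\infty$.*

2. *Let $\mathbf Z\sim\gamma_2$ be independent of the chain. Then*
$$\sup_{k\ge0}\Big|D_N(k)-\big\|\operatorname{Law}\big(\mu(\delta J_k)+\mathbf Z\big)-\gamma_2\big\|_{\rm TV}\Big|\longrightarrow0.$$

Take $\delta=\ell N^{-1/3}$, $x\sim\pi$ and $x^N=P^Nx$. The law of the iterated logarithm gives $w_N=O(\sqrt{\log L})$ almost surely, so $b_\infty=0$. By (2.2), the law of $x^N$ is within $o(1)$ of $\pi^N$ in total variation. Part 1 thus gives the main theorem of [16], with speed $h(\ell)=\ell a_0$ in the time units used there. It also shows that the same limiting equation holds whenever $\|x^N\|^2_{\mathcal C}=N+o(N^{2/3})$. For $\delta=\ell N^{-1/2}$ we have $a=f$ and $H(b)=b$ in the limit, and we recover [12].

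The law of $J_k$ can be determined well enough to make part 2 explicit.

**Theorem 2.4 (Cutoff).** *Under Assumptions 2.1 and 2.2, there is cutoff if and only if $\delta\min(b_N,0)\to0$. More precisely:*

1. *If $b_N$ is bounded below, then $\delta k_N(\varepsilon)=\Gamma(\tau_N)+O(1)$ and, uniformly in $k$,*
$$D_N(k)=2\Phi\big(\tfrac12|\mu(\Gamma^{-1}(\delta k))|\big)-1+o(1).$$
2. *If $\delta\min(b_N,0)\to0$, then $\delta k_N(\varepsilon)\sim\Gamma(\tau_N)$.*
3. *If $2\delta b_N\to-\lambda<0$, then for $t>0$ and independent standard exponential variables $E_i$,*
$$D_N(\lfloor te^{-b_N}\rfloor)\to\mathbb P\Big(\sum_{i\ge0}e^{-\lambda i}E_i>t\Big).$$

In the next theorem the step size is unrestricted. With $a_0$ and $\theta$ taken at $\sigma^2=\ell^3/2$, put

$$h(\ell)=\ell a_0,\qquad c_+(\ell)=\frac1\ell\Big(\frac16+\frac1{a_0}\max\Big\{\frac13,\frac1{12\theta}\Big\}\Big).$$

**Theorem 2.5 (Optimal scaling).** *Let Assumption 2.1 hold, let $x^N\to x$ in $\mathcal H^s$, and fix $\varepsilon\in(0,1)$.*

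1. *(Typical start.) If $w_N=N^{o(1)}$, as holds for $x^N=P^Nx$ and $\pi$-almost every $x$, then*
$$\min_{\delta>0}k_N(\varepsilon)=\frac{N^{1/3}}{\max h}\Big(\tfrac12\log N-\log\big(2\Phi^{-1}(\tfrac{1+\varepsilon}2)\big)+o(1)\Big).$$
2. *(Overdispersed start.) If $S_N\to S\in(1,\infty)$, then $\min_{\delta>0}k_N(\varepsilon)\sim(\min c_+)\,N^{1/3}\log N$.*
3. *(Underdispersed start.) If $S_N\to S\in[0,1)$, then*
$$\min_{\delta>0}k_N(\varepsilon)\sim\max\big\{\log\|x^N\|_{\mathcal C},\tfrac14\log N\big\}\sqrt{\frac{(1-S)N}{2\log\log N}}.$$

*In case 1, a sequence of step sizes attains the minimum to first order if and only if $h(\delta N^{1/3})\to\max h$. In case 2 the condition is $c_+(\delta N^{1/3})\to\min c_+$.*

Numerically, $1/(2\max h)\approx0.64$, attained at $a_0\approx0.574$, and $\min c_+\approx0.54$, attained at $a_0\approx0.508$. Thus the chain mixes faster from an overdispersed state than from a typical one.

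## 3. Proof of main theorem

### 3.1. Proof strategy

Set

$$m=\lceil e^{\sqrt L}\rceil,\qquad d=N-m,\qquad \bar n=\lceil L^2/\delta\rceil,\qquad \omega=N^{-1/6},\qquad \eta=N^{-1/7}.$$

Then $m=N^{o(1)}$, but $m$ exceeds every power of $L$. Assumption 2.2 gives $\sigma\lesssim1$ and $\sqrt\delta+(\delta N)^{-1/2}\lesssim\omega$. Split $u=(u_{\rm lo},u_{\rm hi})\in\mathbb R^m\times\mathbb R^d$, and note that $|u_{\rm lo}|\le N^{o(1)}|Au|$. Let $T_n$ be the time of the $n$th acceptance, and let $\hat u^n=u^{T_n}$.

We compare MALA with the following *decoupled chain*. Its high modes are MALA for the target $\gamma_d$, started at $u^0_{\rm hi}$. We call this the *Gaussian chain*, and it supplies $J_k$ and $T_n$. Its low modes are $y_{\delta J_k}$, where $y$ is an independent Langevin diffusion for $\pi^m$, driven by a standard Brownian motion $B$:

$$dy=-(y+g_m(y))\,dt+\sqrt2\,dB,\qquad y_0=u^0_{\rm lo},\qquad g_m(y)=g(y,0)_{\rm lo}.$$

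Proposition 4.6 shows that the two chains are close in total variation up to time $T_{\bar n}$, even when this time is exponentially large. The low modes reach equilibrium before the high modes do (Lemma 4.5).

Choose a unit vector $\mathbf e\in\mathbb R^d$ with $u^0_{\rm hi}=|u^0_{\rm hi}|\mathbf e$. The law of the Gaussian chain is invariant under orthogonal maps fixing $\mathbf e$. Its distance from equilibrium is therefore carried by the statistic

$$Y(u)=\big(\langle u_{\rm hi},\mathbf e\rangle,\ w(u)\big),\qquad w(u)=\frac{|u_{\rm hi}|^2-d}{\sqrt{2N}}.$$

This statistic follows $\mu$ (Lemma 4.3) and satisfies a local limit theorem (Proposition 4.8). To express the latter, put

$$\Theta=\operatorname{diag}(1,2\theta),\qquad \Lambda(\nu,y)=e^{\langle\nu,y\rangle-|\nu|^2/2},\qquad \Lambda(\infty,y)=0.$$

For $|y|\le K$, the function $\Lambda$ is bounded and uniformly continuous as $\nu$ ranges over the one-point compactification of $\mathbb R^2$. We write $\|\cdot\|_{(K)}$ for the variation norm of a signed measure restricted to $\{|Y|\le K\}$.

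### 3.2. General comparison in total variation

The following is a discrete form of the Hellinger process bound of [11].

**Proposition 3.1.** *Let $\mathbb P,\tilde{\mathbb P}$ be two laws for a finite random sequence. Let $p_i,\tilde p_i$ be the conditional densities of the $i$th term given the past, and let $\mathfrak h_i=1-\int\sqrt{p_i\tilde p_i}$. For $\epsilon\in(0,1)$,*

$$\|\mathbb P-\tilde{\mathbb P}\|_{\rm TV}\le2\sqrt{2\epsilon}+\tilde{\mathbb P}\Big(\sum_i\mathfrak h_i>\epsilon\Big).$$

*Proof.* Let $\mathbb P'$ use $p_i$ as long as $\sum_{l\le i}\mathfrak h_l\le\epsilon$, and $\tilde p_i$ afterwards. Backward induction, using $(1-x)(1-y)\ge1-x-y$, gives $\int\sqrt{d\mathbb P'd\tilde{\mathbb P}}\ge1-\epsilon$. Hence $\|\mathbb P'-\tilde{\mathbb P}\|_{\rm TV}\le\sqrt{2\epsilon}$. The laws $\mathbb P$ and $\mathbb P'$ agree on $\{\sum\mathfrak h_i\le\epsilon\}$, so their distance is at most $\mathbb P'(\sum\mathfrak h_i>\epsilon)$. ∎

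We apply this to sequences of pairs (holding time, next state). Suppose accepted moves have subprobability density $p(v)$, of total mass $\alpha$. The pair then has density $(1-\alpha)^{l-1}p(v)$, $l\ge1$. Summing a geometric series gives

$$\mathfrak h=\frac{I_1+I_2}{\alpha+\tilde\alpha+I_2}\le\frac{I_1+I_2}{\tilde\alpha},\qquad I_1=\int(\sqrt p-\sqrt{\tilde p})^2,\quad I_2=\big(\sqrt{1-\alpha}-\sqrt{1-\tilde\alpha}\big)^2.\tag{3.1}$$

### 3.3. Proof of Theorem 2.3

*Part 1.* By Proposition 4.6 we may work with the decoupled chain. Its high modes tend to zero uniformly in $\mathcal H^s$, by (4.5). In the original coordinates, $y$ solves

$$dz^m=-\big(z^m+\mathcal CP^m\nabla\Psi(z^m)\big)dt+\sqrt2\,P^mdW,\qquad z^m(0)=P^mx^N.$$

These drifts are uniformly Lipschitz on $\mathcal H^s$ and converge pointwise. By Gronwall's lemma, $z^m$ converges locally uniformly to the diffusion in the theorem with speed $1$.

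It remains to identify the time change. If $b_\infty>-\infty$, Lemma 4.4(1) gives $\delta J_{\lfloor t/\delta\rfloor}-\Gamma^{-1}(t)\to0$ in probability, uniformly on $[0,T]$. The function $b(t)=\beta(\Gamma^{-1}(t))$ solves $\dot b=-2a(b)H(b)$, and $\Gamma^{-1}(t)=\int_0^ta(b)$. For finite $b_\infty$ we conclude by continuous dependence on $(\sigma,b_N)$.

If $b_\infty=\pm\infty$, then $\beta\to\pm\infty$ locally uniformly, by (2.5). In the first case $\Gamma^{-1}(t)\to t$. In the second, (4.6) shows that the acceptance probabilities tend to zero uniformly, so $\delta J_{\lceil T/\delta\rceil}\to0$.

*Part 2.* Fix a sequence $k=k(N)$ and a constant $K$. Let $n_1$ be the least $n$ with $|\mu(\delta n)|\le N^{1/20}$, and put $\tau_1=\delta n_1$. By (2.5), $L/5\le\tau_1\lesssim L$. By (4.1),

$$\mu(\tau_1+t)=e^{-t\Theta}\mu(\tau_1)+O(\sqrt\delta N^{1/10})\quad\text{uniformly in }t\ge0.\tag{3.2}$$

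Write $T=T_{n_1}$, and define the following functions of $T$:

$$j=(k-T)\wedge\lfloor\bar n/2\rfloor,\qquad k'=T+j,\qquad \bar\mu=\begin{cases}\mu(\tau_1+a_0\delta j)&\text{if }\delta j\ge L/80,\\ \infty&\text{otherwise.}\end{cases}$$

We claim that

$$\mathbb E\big\|\operatorname{Law}(u^{k'}\mid T)-\Lambda(\bar\mu,Y)\pi^N\big\|_{(K)}\to0,\qquad \operatorname{dist}(\mu(\delta J_{k'}),\bar\mu)\to0\text{ in probability},\tag{3.3}$$

where the distance is taken in the compactified plane. Since $k'\le T_{\bar n}$, Proposition 4.6 allows us to prove this for the decoupled chain.

On $\{\delta j<L/80\}$ we have $\delta J_{k'}\le\tau_1+L/80$, so $|\mu(\delta J_{k'})|\gtrsim N^{1/40}$. By (4.4), $|Y(u^{k'})|>K$ there, outside an event of probability $o(1)$. This proves (3.3) on that event.

On $\{\delta j\ge L/80\}$, condition on $T$ and $Y(u^T)$. The conditional law of $u^T_{\rm hi}$ is invariant under orthogonal maps fixing $\mathbf e$. By (4.4), w.h.p. $Y(u^T)=\mu(\tau_1)+N^{o(1)}$, and then (3.2) gives $e^{-a_0\delta j\Theta}Y(u^T)=\bar\mu+o(1)$. Apply the strong Markov property and Proposition 4.8. We obtain $\delta J_{k'}=\tau_1+a_0\delta j+o(1)$ in probability. We also find that the conditional law of $u^{k'}_{\rm hi}$ is within $o(1)$ of $\Lambda(\bar\mu,Y)\gamma_d$ in $\|\cdot\|_{(K)}$.

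Given the whole Gaussian chain, the low modes have a law within $o(1)$ of $\pi^m$, by Lemma 4.5, because $\delta J_{k'}\ge L/5$. Together with (2.2), this proves (3.3).

We return to MALA. By (2.2) and the central limit theorem, $Y\Rightarrow\gamma_2$ under $\pi^N$. On $\{k'<k\}$ we have $\bar\mu=o(1)$. Letting $K\to\infty$ in (3.3), we see that on this event $\operatorname{Law}(u^{k'}\mid T)$ is close to $\pi^N$ in total variation. Further steps increase neither this distance nor $|\mu(\delta J)|$. So (3.3) holds with $k$ in place of $k'$.

Averaging over $T$ gives

$$\|\operatorname{Law}(u^k)-\rho_N(Y)\pi^N\|_{(K)}\to0,\qquad \rho_N(y):=\mathbb E\Lambda(\mu(\delta J_k),y).$$

Now $D_N(k)$ is the mass of the positive part of $\pi^N-\operatorname{Law}(u^k)$. The set $\{|Y|>K\}$ contributes at most $\pi^N(|Y|>K)$ to it. The functions $\rho_N$ are locally equicontinuous, so

$$D_N(k)=\int(1-\rho_N(Y))_+\,d\pi^N+o(1)=\int(1-\rho_N)_+\,d\gamma_2+o(1).$$

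Since $\rho_N\gamma_2$ is the law of $\mu(\delta J_k)+\mathbf Z$, the proof is complete. ∎

### 3.4. Proof of Theorem 2.4

By Proposition 4.6, the three numbered conclusions of Lemma 4.4 hold for MALA.

In case 1 we have $1\le\Gamma'\lesssim1$. Lemma 4.4(1) gives $\delta J_k=\Gamma^{-1}(\delta k)+o(1)$ in probability when $\Gamma^{-1}(\delta k)\le L^2/2$. For larger $k$, the function $\mu$ is negligible at both times. The claims follow from Theorem 2.3, (2.5) and the identity $\|\mathrm N(\nu,I)-\gamma_2\|_{\rm TV}=2\Phi(|\nu|/2)-1$.

In general, Theorem 2.3 and (2.5) give

$$\mathbb P(\delta J_k\le\tau_N-K)-\epsilon_K-o(1)\le D_N(k)\le\mathbb P(\delta J_k\le\tau_N+K)+\epsilon_K+o(1),$$

where $\epsilon_K\to0$ as $K\to\infty$. Case 3 now follows from Lemma 4.4(3).

In case 2 we may pass to a subsequence and, by case 1, assume $b_N\to-\infty$. Since $\beta(\tau_N\pm K)\to0$, we have $\Gamma(\tau_N\pm K)=\Gamma(\tau_N)+O(K)\sim\Gamma(\tau_N)$. The claim follows from Lemma 4.4(2).

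Finally, $\delta b_N\ge-\sigma^2$ is bounded below. So if case 2 fails, case 3 holds along a subsequence. Its limit law is nondegenerate, which excludes cutoff. ∎

### 3.5. Proof of Theorem 2.5

It suffices to examine an arbitrary sequence of step sizes along subsequences.

*Cases 1 and 2.* We have $k_N(\varepsilon)\gg N^{1/3}L$ if $\delta\le N^{-2/3}$ or $\delta\gg N^{-1/3}$, by Lemma 4.9. The same holds if $N^{-2/3}\le\delta\ll N^{-1/3}$, by Theorem 2.4(2) and $\Gamma(\tau_N)\ge\tau_N$. So let $\ell=\delta N^{1/3}\asymp1$, and apply Theorem 2.4(1).

In case 1 we have $b_N\to0$, so $\Gamma(\tau)=\tau/a_0+o(1)$ uniformly. Also $\mu_1(\tau)\sim\sqrt Ne^{-\tau}$, and $\mu_2(\tau)\to0$ for $\tau\ge L/4$. Hence

$$D_N(k)=2\Phi\big(\tfrac12\sqrt N\,e^{-h(\ell)kN^{-1/3}}\big)-1+o(1),$$

which gives the claim.

In case 2 we have $b_N\asymp N^{1/3}$. For $b\ge1$, $H(b)=b+O(1)$ and $1-a(b)\lesssim1/b$. So $\beta$ reaches $1$ at a time $\tau'=L/6+O(1)$, and $\Gamma(\tau')=\tau'+O(1)$. For $\tau\ge\tau'$,

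$$\mu_2(\tau)\asymp N^{1/6}e^{-2\theta(\tau-\tau')},\qquad\Gamma(\tau)=\tau'+(\tau-\tau')/a_0+O(1).$$

Thus $\tau_N-\tau'=L\max\{\frac13,\frac1{12\theta}\}+O(1)$, and $k_N(\varepsilon)=N^{1/3}(c_+(\ell)L+O(1))$.

*Case 3.* By Lemma 4.9 we may assume $N^{-2/3}\le\delta\ll N^{-1/3}$. Then $\sigma\to0$ and $H'\to1$ uniformly, so $\tau_N\sim\max\{\log\|x^N\|_{\mathcal C},L/4\}$. Theorem 2.4(2) gives

$$k_N(\varepsilon)\sim\Gamma(\tau_N)\sqrt{\frac{(1-S)N}{2|b_N|}}.$$

For $b\le0$ we have $e^{|b|}\le1/a(b)\le e^{|b|}/a_0$, and $a_0\to1$. Changing variables from $t$ to $|\beta(t)|$ gives

$$\Gamma(\tau_N)\sim\tau_N+\int_0^{|b_N|}\frac{e^y-1}{2y}\,dy.$$

The choice $|b_N|=\log L$ makes the integral $o(L)$ and attains the stated value.

For the lower bound fix $\epsilon>0$. If $|b_N|\le(1+\epsilon)\log L$, the mixing time is asymptotically at least the stated value divided by $\sqrt{1+\epsilon}$. Otherwise it is $\gtrsim\sqrt Ne^{|b_N|}|b_N|^{-3/2}\gg\sqrt NL$. ∎

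## 4. Key estimates

Assumption 2.2 holds in Sections 4.2–4.6. Sections 4.2, 4.3 and 4.6 concern the Gaussian chain, and there we write $u$ for $u_{\rm hi}$.

### 4.1. Technical lemmas

We use two classical inequalities.

- *Brascamp–Lieb* [4]. Under a probability density proportional to $e^{-|y|^2/2-\phi(y)}$, with $\phi$ convex and possibly infinite, $\operatorname{Var}\psi\le\mathbb E|\nabla\psi|^2$.
- *Girsanov.* Add an adapted drift $c_t$ to an equation with Lipschitz drift and noise $\sqrt2\,dB$. The new law has relative entropy at most $\frac14\mathbb E\int|c_t|^2dt$ with respect to the old one.

**Lemma 4.1.** *For every $\sigma>0$, the function $a$ is increasing, $\log a$ is $1$-Lipschitz, $a(-b)=e^{-b}a(b)$ and $a(b)\le e^{b/2-\sigma^2/8}$. The function $H$ is odd, $0<H'\le1$ and $|H(b)-b|\le\sigma^2/2$. Uniformly for bounded $\sigma$, we have $a\asymp f$, $H'\gtrsim1$ and $|H''|\lesssim1/\sigma$. As $\sigma\to0$, $H'\to1$ uniformly.*

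*Proof.* The first two properties are inherited from $f$. The density of $G_b$ at $y$, multiplied by $f(y)$, equals $e^{b/2-\sigma^2/8}e^{-|y|/2}$ times the $\mathrm N(b,\sigma^2)$ density. This gives the two symmetries and the bounds on $a$.

It also shows that $(H(b)-b)/\sigma$, $H'(b)$ and $\sigma H''(b)$ are the first three cumulants of the density proportional to

$$e^{-x^2/2}\,e^{-(|b+\sigma x|-|b|)/2}.$$

Integration by parts bounds the modulus of its mean by $\sigma/2$, and Brascamp–Lieb bounds its variance by $1$. The remaining claims hold because the second factor lies between $e^{-\sigma|x|/2}$ and $e^{\sigma|x|/2}$. ∎

The coordinates of $\mu$ solve $\mu_i'=-F_i(\mu_i)$, where $F_1(y)=y$ and $F_2(y)=2H(\sigma\sqrt\delta y)/(\sigma\sqrt\delta)$. For bounded $\sigma$ the lemma gives

$$F_i\text{ is odd},\qquad c\le F_i'\le2,\qquad F_2(y)=2\theta y+O(\sqrt\delta\,y^2).\tag{4.1}$$

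### 4.2. Gaussian approximation of $Q$

Fix $u\in\mathbb R^d$ and write $w=w(u)$ and $b=\sigma\sqrt\delta w$. Let $\alpha(u)=\mathbb Ef(Q)$. Let $\hat{\mathbb E}$ denote expectation over the proposal conditional on acceptance, and put $\Delta Y=Y(v)-Y(u)$.

**Lemma 4.2.** *The following hold uniformly in $u\in\mathbb R^d$ and in nonzero matrices $B$.*

1. *$\alpha(u)=a(b)(1+O(\omega))$.*
2. *Conditional on acceptance, the law of $\xi$ is at most a constant times a Gaussian law with covariance at most $I$ and mean of bounded norm. Hence $\hat{\mathbb E}\exp(c|B\xi|^2/\|B\|_{\rm HS}^2)\lesssim1$.*
3. *$\hat{\mathbb E}|Bv|^2\le(1-\delta)|Bu|^2+C\delta\|B\|_{\rm HS}^2$.*
4. *For $i=1,2$ and each fixed $p\ge1$,*
$$\hat{\mathbb E}\Delta Y_i=-\delta F_i(Y_i)+O\big(\delta\omega(1+|Y_i|)\big),\qquad\big(\hat{\mathbb E}|\Delta Y_i-\hat{\mathbb E}\Delta Y_i|^p\big)^{1/p}\lesssim\sqrt\delta+\delta\omega|Y_i|.$$

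*Proof.* When $b<0$ acceptance may be very unlikely, so we tilt the proposal. Let $q^+$ be the proposal density, and let $q^-$ be the density of $\mathrm N\big(\frac{1-\delta}{1+\delta^2}u,\frac{2\delta}{1+\delta^2}I\big)$. Completing the square gives $q^+e^Q=M_-q^-$, where

$$M_-=(1+\delta^2)^{-d/2}\exp\frac{\delta^2|u|^2}{2(1+\delta^2)}.$$

If $b<0$, then $M_-=e^{b+O(\delta)}$. Put $M_+=1$, and let $\varsigma$ be the sign of $b$, with $\varsigma=+$ at $b=0$. Since $f(Q)=e^Qf(-Q)$, accepted moves have subprobability density

$$M_\varsigma\,q^\varsigma\,\psi(X),\qquad X=\frac{Q-b}\sigma,\qquad\psi(x)=f(|b|+\varsigma\sigma x).$$

Under $q^\varsigma$, split the Gaussian noise in $v$ into its component along $u$ and the rest. Expanding $Q=Q^\circ$ as in (2.4) gives

$$X=-\varsigma\frac{\sigma|u|^2}{2N}+(1+O(\delta))\frac{|u|}{\sqrt N}Z+\Xi+O(\delta)(1+Z^2).\tag{4.2}$$

The coefficient of $Z$ is deterministic. The term $\Xi$ is a multiple of a centred chi-squared variable. It is independent of $Z$, and its $\mathbb L^p$ norms are $O(\sqrt\delta)$. Under $q^+$, formula (4.2) with $\varsigma=+$ holds for every $u$.

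Put $X^0=Z-\varsigma\sigma/2$ and $\chi=\delta+(1+|w|)/\sqrt N$. Then $X=X^0+\Xi+O(\chi)$ in every $\mathbb L^p(q^\varsigma)$. By the definitions and Lemma 4.1,

$$a(b)=e^{b\wedge0}\,\mathbb E\psi(X^0),\qquad H(b)=b+\sigma\frac{\mathbb E[X^0\psi(X^0)]}{\mathbb E\psi(X^0)}.$$

*Part 2.* We have $\sigma\mathbb E^\varsigma|X|\le C+C\omega|b|$. By Markov's inequality, $|b|+\varsigma\sigma X\ge-2C$ with probability at least $\frac12$. Hence $\mathbb E^\varsigma\psi(X)\gtrsim1$, and the accepted law is at most $Cq^\varsigma$. Under $q^-$, the vector $\xi=(v-(1-\delta)u)/\sqrt{2\delta}$ has mean of norm at most $\delta^{3/2}|u|$, which is bounded when $b<0$.

*Part 1.* If $|w|\le1/\delta$, then $|\mathbb E^\varsigma\psi(X)-\mathbb E\psi(X^0)|\lesssim\sigma(\sqrt\delta+\chi)\lesssim\omega$. If $|w|>1/\delta$, note that $\psi(x)=1$ for $|x|\le\sqrt\delta|w|$. By Markov's inequality, both expectations then differ from $1$ by $O\big((1+\chi)/(\sqrt\delta|w|)\big)=O(\omega)$.

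*Part 3, and part 4 for $i=1$.* Gaussian integration by parts gives

$$\sqrt{2\delta}\,\mathbb E[\xi f(Q^\circ)]=-\delta^2\,\mathbb E[f'(Q^\circ)v].\tag{4.3}$$

Since $0\le f'\le f$, part 2 yields

$$|B(\hat{\mathbb E}v-(1-\delta)u)|\le\delta^2\hat{\mathbb E}|Bv|\lesssim\delta^2(|Bu|+\|B\|_{\rm HS}).$$

Both claims follow from this bound, part 2 and $v=(1-\delta)u+\sqrt{2\delta}\xi$.

*Part 4 for $i=2$.* Suppose first that $\chi\le1$, and let $|\phi'(x)|\lesssim1+|x|$. The function $y\mapsto\mathbb E\phi(X^0+y)$ has second derivative $\mathbb E[Z\phi'(X^0+y)]=O(1+|y|)$. Since $\Xi$ is centred and independent of $Z$, we get $\mathbb E^\varsigma\phi(X)=\mathbb E\phi(X^0)+O(\chi)$. Taking $\phi=\psi$ and $\phi(x)=x\psi(x)$ gives

$$\hat{\mathbb E}X=(H(b)-b)/\sigma+O(\chi).$$

This also holds for $\chi>1$, because $(\hat{\mathbb E}|X|^p)^{1/p}\lesssim1+\chi$ in all cases. To finish, use $\Delta Y_2=-2\sqrt\delta\,(b/\sigma+X)$ and $\sqrt\delta\chi\lesssim\delta\omega(1+|w|)$. ∎

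### 4.3. Drift approximation and acceptance times

**Lemma 4.3.** *Start the Gaussian chain at any deterministic point, and let $\bar y_i$ solve $\bar y_i'=-F_i(\bar y_i)$ with $\bar y_i(0)=Y_i(u^0)$. With high probability, for $i=1,2$ and every $n\le\bar n$, there is $\tau$ with $|\tau-\delta n|\le\eta\delta n$ and $|Y_i(\hat u^n)-\bar y_i(\tau)|\le L^2$.*

*For the starting point $u^0_{\rm hi}$, the same holds with $\mu_i$ in place of $\bar y_i$ and $N^{o(1)}$ in place of $L^2$. In particular, w.h.p.*

$$|Y(\hat u^n)-\mu(\delta n)|\lesssim\eta L^2|\mu(\delta n)|+N^{o(1)}\qquad(n\le\bar n).\tag{4.4}$$

*Moreover, for this starting point,*

$$\max_{n\le\bar n}|A\hat u^n_{\rm hi}|^2+\delta\sum_{n\le\bar n}|A\hat u^n_{\rm hi}|^2\to0\quad\text{in probability}.\tag{4.5}$$

*Proof.* Drop the index $i$ and put $y_n=Y_i(\hat u^n)$. By symmetry assume $y_0\ge0$. Let $\zeta_n$ be the centred increment of $y_n$ when $\delta\omega|y_n|\le\sqrt\delta$, and zero otherwise. By Lemma 4.2(4) and Doob's inequality, w.h.p. all partial sums of $(\zeta_n)_{n<\bar n}$ have modulus at most $L^2/3$.

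At the other steps, w.h.p. every centred increment has modulus at most $\delta N^{-3/20}|y_n|$. This follows from Markov's inequality with a large exponent $p$ and a union bound. Hence, w.h.p.,

$$F^-(y_n)-C\delta\omega\le y_{n+1}-\zeta_n\le F^+(y_n)+C\delta\omega,\qquad F^\pm(y)=y-\delta F(y)\pm\tfrac12\eta\delta|F(y)|.$$

The maps $F^\pm$ are nondecreasing and $1$-Lipschitz. Put $y_n^\pm=\bar y((1\mp\eta)\delta n)$. By (4.1) and $\delta\ll\eta$, we have $y^+_{n+1}\ge F^+(y_n^+)$ and $y^-_{n+1}\le F^-(y_n^-)$. Therefore

$$y_{n+1}-y^+_{n+1}\le(y_n-y_n^+)_++\zeta_n+C\delta\omega.$$

Summing from the last index at which $y_n\le y_n^+$ gives $y_n\le y_n^++L^2$. In the same way $y_n\ge y_n^--L^2$. This proves the first claim.

The second follows because $|Y(u^0_{\rm hi})-\mu(0)|\le N^{o(1)}$ and the flows are contractions. Then (2.5) gives (4.4).

For (4.5), apply Lemma 4.2(3) with $B$ the restriction of $A$ to the high modes. We have $L^4\|B\|_{\rm HS}^2\lesssim L^4m^{1-2(\kappa-s)}\to0$ and $|Bu^0|\le\|x^N-x\|_s+\|x-P^mx\|_s\to0$. So the sum has expectation $o(1)$. The maximum is controlled by the nonnegative supermartingale $|B\hat u^n|^2+C\delta(\bar n-n)\|B\|_{\rm HS}^2$. ∎

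Now start at $u^0_{\rm hi}$. Since $\log a$ is Lipschitz, Lemmas 4.2(1) and 4.3 show that w.h.p.

$$1/\alpha(\hat u^i)=(1+O(\eta))\,\Gamma'(t_i)\quad\text{for some }t_i\text{ with }|t_i-\delta i|\le\eta\delta i\qquad(i\le\bar n).\tag{4.6}$$

**Lemma 4.4.** *In parts 2 and 3, let $n=n(N)$ satisfy $1/\delta\le n\le\bar n$.*

1. *If $b_N$ is bounded below, then $\max_{n\le\bar n}|\delta T_n-\Gamma(\delta n)|\to0$ in probability.*
2. *If $b_N\to-\infty$ and $\delta b_N\to0$, then $\delta T_n/\Gamma(\delta n)\to1$ in probability.*
3. *If $2\delta b_N\to-\lambda<0$, then $e^{b_N}T_n\Rightarrow\sum_{i\ge0}e^{-\lambda i}E_i$.*

*Proof.* Given $(\hat u^i)$, the holding times are independent geometric variables with means (4.6). The function $\Gamma'$ is monotone. Comparing sums with integrals, the conditional mean of $\delta T_n$ lies between two quantities of the form

$$(1+O(\eta))\,\Gamma((1\pm\eta)\delta n)+O(\delta\sup\Gamma').$$

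Its conditional variance is at most $C\delta\sup\Gamma'$ times this mean.

In part 1, $\Gamma'$ is bounded, and Kolmogorov's inequality applies.

In part 2, $\Gamma$ is concave, so $\Gamma((1\pm\eta)\tau)\sim\Gamma(\tau)$. Also $\sup\Gamma'\asymp e^{|b_N|}$, while $|\beta(t)|\ge(1-2t)|b_N|$ gives $\Gamma(1)\gtrsim e^{|b_N|}/|b_N|$. So $\delta\sup\Gamma'=o(\Gamma(\delta n))$, and Chebyshev's inequality applies.

In part 3, $\beta(t_i)-b_N\to\lambda i$ for fixed $i$, and $a(b)\sim e^b$ as $b\to-\infty$. So the holding times, multiplied by $e^{b_N}$, converge jointly to the variables $e^{-\lambda i}E_i$. By (2.5), $e^{b_N}\Gamma'(t_i)\lesssim e^{-c\min(i,1/\delta)}$, which makes the tail of the sum negligible. ∎

### 4.4. The low modes

Assumption 2.1 provides no dissipativity. We use instead coupling by change of measure, as in [2], and a weak Poincaré inequality in the sense of [19].

**Lemma 4.5.** *With high probability $\sup_{t\le2L^2}|Ay_t|\le L^3$. Moreover, $\sup_{t\ge L/5}\|\operatorname{Law}(y_t)-\pi^m\|_{\rm TV}\to0$.*

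*Proof.* Take an independent $\tilde y_0\sim\pi^m$ and put $h=\tilde y_0-y_0$. Let $t_0=L/10$ and $\phi(t)=e^{-t}\min\{1,(t_0+1-t)_+\}$. The process $\tilde y_t=y_t+\phi(t)h$ solves the equation for $y$ with the additional drift

$$c_t=(\phi+\phi')h+g_m(\tilde y_t)-g_m(y_t).$$

By (2.1) and (2.2),

$$\mathbb E\int_0^\infty|c_t|^2dt\lesssim e^{-2t_0}\mathbb E|h|^2+\mathbb E|Ah|^2\lesssim1.$$

So the law of $\tilde y$ has bounded relative entropy with respect to that of the stationary diffusion. An event of stationary probability $o(1)$ therefore has probability $o(1)$ for $\tilde y$. For the stationary diffusion, the integral equation gives $\mathbb E\sup_{t\le2L^2}|Ay_t|\lesssim L^2$. The first claim follows.

Since $y_{t_0+1}=\tilde y_{t_0+1}$, the density $\rho$ of $y_{t_0+1}$ with respect to $\pi^m$ has bounded entropy. Hence $\int(\rho-K)_+\,d\pi^m\lesssim1/\log K$.

On the convex set $\{|Ay|\le R\}$, the density of $\pi^m$ with respect to $\gamma_m$ is bounded above and below, uniformly in $m$. Brascamp–Lieb on this set gives, for $0\le\psi\le K$,

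$$\operatorname{Var}_{\pi^m}\psi\le C_R\int|\nabla\psi|^2d\pi^m+CK^2/R^2.$$

Take for $\psi$ the image of $\rho\wedge K$ under the reversible semigroup of $y$ at time $t$. The spectral theorem gives $\int|\nabla\psi|^2d\pi^m\le K^2/t$. Let $t$, then $R$, then $K$ tend to infinity. This shows that $\operatorname{Law}(y_{t_0+1+t})-\pi^m\to0$ in total variation as $t\to\infty$, uniformly in $N$. ∎

### 4.5. Decoupling

**Proposition 4.6.** *The laws of $(T_n,\hat u^n)_{n\le\bar n}$ under MALA and under the decoupled chain are at total variation distance $o(1)$.*

*Proof.* We first replace $(y_{\delta n})_{n\le\bar n}$ by its Euler scheme, using Girsanov's bound as in [9]. One step of the diffusion from $y$ has relative entropy $O(\delta^2(m+|y|^2))$ with respect to the Euler step, and this also bounds $\mathfrak h$. By Lemma 4.5, w.h.p. these terms sum to at most $\delta N^{o(1)}$. Proposition 3.1 justifies the replacement.

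The resulting chain has the following description. It proposes

$$v=(1-\delta)u-\delta\tilde g(u)+\sqrt{2\delta}\,\xi,\qquad\tilde g(u)=(g_m(u_{\rm lo}),0),$$

with density $\tilde q$. It accepts with probability $f(\tilde Q)$, where $\tilde Q=-\frac\delta4(|v_{\rm hi}|^2-|u_{\rm hi}|^2)$. By Lemma 4.5 and (4.5), w.h.p. it satisfies $|A\hat u^n|\le2L^3$ for all $n\le\bar n$. We take it as $\tilde{\mathbb P}$ and bound (3.1) at such a state $u$.

Put $\Delta=g(u)-\tilde g(u)$ and $r=Q-\tilde Q$. By (2.1) and (2.3),

$$|\Delta|\lesssim|Au_{\rm hi}|+L^3m^{-1/2},\qquad|r|\le\delta N^{o(1)}(1+|A\xi|^2),\qquad\log\frac q{\tilde q}=-\sqrt{\tfrac\delta2}\langle\xi,\Delta\rangle-\tfrac\delta4|\Delta|^2.$$

The subprobability densities $p=qf(Q)$ and $\tilde p=\tilde qf(\tilde Q)$ satisfy $|\log(p/\tilde p)|\le|\log(q/\tilde q)|+|r|$. Lemma 4.2(2) applies to the whole vector $\xi$, because $\xi_{\rm lo}$ is independent of acceptance. Using $(e^{y/2}-1)^2\le y^2e^{|y|}$, we obtain

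$$I_1/\tilde\alpha=\hat{\mathbb E}\big(\sqrt{p/\tilde p}-1\big)^2\lesssim\delta|\Delta|^2+\delta^2N^{o(1)}.$$

If $\tilde\alpha\le\frac12$, then $I_2\le2(\alpha-\tilde\alpha)^2\le8I_1$.

If $\tilde\alpha>\frac12$, put $\bar f=\sqrt{1-f}$. The triangle inequality in $\mathbb L^2(dv)$ gives

$$I_2\le2\int(\sqrt q-\sqrt{\tilde q})^2+2\,\mathbb E\big(\bar f(\tilde Q+r)-\bar f(\tilde Q)\big)^2,$$

with expectation under $\tilde q$. The first term is $O(\delta|\Delta|^2)$. For the second, let $\varrho=\delta N^{1/12}$. From $(\sqrt x-\sqrt y)^2\le\min\{|x-y|,(x-y)^2/y\}$ and $\bar f=0$ on $[0,\infty)$, we get

$$\big(\bar f(\tilde Q+r)-\bar f(\tilde Q)\big)^2\le|r|\,1_{\{|\tilde Q|<\varrho\}}+2r^2/\varrho.$$

We claim that $\mathbb P(|\tilde Q|<\varrho)\lesssim N^{-1/12}$. Recall that $\tilde Q/\sigma=\sqrt\delta w+X$, and note that $\varrho/\sigma\lesssim N^{-1/12}$.

- If $|u_{\rm hi}|^2\ge N/2$, the normal term in (4.2) has bounded density. The last two terms of (4.2) exceed $N^{-1/12}$ in modulus with probability $O(N^{-1/12})$.
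- If $|u_{\rm hi}|^2<N/2$, then $\sqrt\delta|w|\gtrsim N^{1/6}$ and $\mathbb E|X|\lesssim1$, so Markov's inequality applies.

By Cauchy–Schwarz, the second term is therefore at most $\delta N^{-1/24}N^{o(1)}$. In all cases,

$$\mathfrak h\lesssim\delta\big(|Au_{\rm hi}|^2+L^6/m+N^{-1/25}\big).$$

By (4.5), the sum over $n<\bar n$ tends to zero in probability. Proposition 3.1 completes the proof. ∎

### 4.6. Local limit theorem

Let $\mathsf P$ be the kernel of the Gaussian chain. The next lemma converts weak convergence into convergence in total variation. It adapts the shifting argument of [1, 2] by changing the shift only at accepted moves.

**Lemma 4.7.** *Fix $t>0$ and let $n=\lceil t/\delta\rceil$. If $Y(u)$ stays bounded and $|h|\to0$ as $N\to\infty$, then $\|\mathsf P^n(u,\cdot)-\mathsf P^n(u+h,\cdot)\|_{\rm TV}\to0$.*

*Proof.* Let $p(z,v)$ be the subprobability density of accepted moves from $z$. Put $n_0=\lfloor a_0n/2\rfloor$ and $h_i=(1-i/n_0)_+h$. Run the chain from $u+h$, and subtract $h_i$ from its state after $i$ acceptances. The resulting process starts at $u$ and moves according to $p(z+h_i,v+h_{i+1})$. We compare it, over $n$ acceptances, with the chain started at $u$.

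By Lemma 4.3 we need only consider states with $|Y(z)|\le2L^2$. There $|z|\lesssim\sqrt N$ and $\alpha(z)=a_0+o(1)$.

The shift changes $\xi$ by a deterministic vector of norm $O(\sqrt\delta|h|)$. It changes $Q$ by

$$-\tfrac\delta4\big(2\langle v-z,h_{i+1}\rangle+2\langle z,h_{i+1}-h_i\rangle+|h_{i+1}|^2-|h_i|^2\big)=O\big(\delta^{3/2}|\langle\xi,h\rangle|+\sigma\sqrt\delta|h|\big).$$

So $I_1\lesssim\delta|h|^2$. Formula (2.4) in dimension $d$ gives $|\alpha(z+h_i)-\alpha(z)|\lesssim\sigma\sqrt\delta|h|$. Formula (4.2) gives $\mathbb P(Q\le-\sigma)\gtrsim1$, and hence $1-\alpha(z)\gtrsim\sigma$. So $I_2\lesssim\delta|h|^2$ as well.

By Proposition 3.1, the two processes are at distance $o(1)$. With high probability $J_n\ge n_0$, and then the shift has vanished by time $n$. ∎

**Proposition 4.8.** *Start the Gaussian chain from a law that is invariant under orthogonal maps fixing $\mathbf e$, and under which $Y$ equals a constant $Y^0$ with $|Y^0|\le2N^{1/20}$. Let $j\le\bar n$ with $\delta j\to\infty$, and put $\nu=e^{-a_0\delta j\Theta}Y^0$. Then $\delta J_j-a_0\delta j\to0$ in probability and, for every $K$,*

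$$\|\operatorname{Law}(u^j)-\Lambda(\nu,Y)\gamma_d\|_{(K)}\to0.$$

The sequences $Y^0$ and $j$ are arbitrary, so the convergence is uniform over $|Y^0|\le2N^{1/20}$ and $L/(80\delta)\le j\le\bar n$.

*Proof.* *Weak convergence.* Write $Y^i=Y(u^i)$. By Lemma 4.3, w.h.p. $|Y^i|\le3N^{1/20}$ for all $i\le j$. By stopping, we may use estimates that hold on this region.

There $\alpha(u)=a_0+O(\omega(1+|Y|))$. Since $J_j-\sum_{i<j}\alpha(u^i)$ has variance at most $j$, the claim about $J_j$ follows. Lemma 4.2 and (4.1) give

$$\mathbb E[Y^{i+1}-Y^i\mid u^i]=-a_0\delta\Theta Y^i+O(\delta\omega N^{1/10}).$$

In this region $\langle u,\mathbf e\rangle/|u|\to0$ and $b/\sigma\to0$. So (4.2) shows that the proposed increment $\Delta Y/\sqrt\delta$ is within $o(1)$, in every $\mathbb L^p$, of $(\sqrt2Z',-2X^0)$. Here $X^0=Z-\sigma/2$, and $Z'$ is an independent standard normal variable. Likewise $f(Q)$ is within $o(1)$ of $f(\sigma X^0)$.

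The proof of Lemma 4.1 gives $\mathbb E[(X^0)^2f(\sigma X^0)]=a_0\theta$. Hence the centred increments $\zeta_i$ of $Y^i$ have conditional covariance $2a_0\delta\Theta+o(\delta)$ and fourth moments $O(\delta^2)$.

With $M=I-a_0\delta\Theta$, we have

$$Y^j=M^jY^0+\sum_{i<j}M^{j-1-i}\zeta_i+o(1),\qquad M^jY^0=\nu+o(1).$$

The conditional covariances of the summands add up to $I+o(1)$, and their fourth moments add up to $O(\delta)$. The martingale central limit theorem gives $Y^j-\nu\Rightarrow\gamma_2$.

*Total variation.* If $|\nu|\to\infty$, both measures in the statement give mass $o(1)$ to $\{|Y|\le K\}$. Passing to a subsequence, we may therefore assume that $\nu$ converges.

Fix $t\in(0,1)$, let $n=\lceil t/\delta\rceil$, and put $\psi=\Lambda(e^{a_0t\Theta}\nu,Y)$. Under $\gamma_d$, the vector $Y$ converges to $\gamma_2$, and each fixed exponential moment is eventually bounded. So $\psi\gamma_d$ has mass $1+o(1)$, and $Y$ has the same weak limit under it as $Y^{j-n}$ has.

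Under either of these laws,

$$u=Y_1\mathbf e+\big(d+\sqrt{2N}\,Y_2-Y_1^2\big)^{1/2}\vartheta,$$

where $\vartheta$ is uniform on the unit sphere of $\mathbf e^\perp$ and independent of $Y$. After normalizing $\psi\gamma_d$, we can thus couple the two laws so that the Euclidean distance tends to zero in probability. Lemma 4.7 gives $\operatorname{Law}(u^j)-(\psi\gamma_d)\mathsf P^n\to0$ in variation norm.

By reversibility, $(\psi\gamma_d)\mathsf P^n=(\mathsf P^n\psi)\gamma_d$. For the stationary chain, the spectral theorem and the inequality $1-x^n\le n(1-x)$ on $[-1,1]$ give

$$\mathbb E|Y^n-Y^0|^2\le n\,\mathbb E|Y^1-Y^0|^2\lesssim t.$$

Since $|\psi(u)-\psi(v)|\lesssim|Y(u)-Y(v)|(\psi(u)+\psi(v))$, Cauchy–Schwarz gives $\int|\mathsf P^n\psi-\psi|\,d\gamma_d\lesssim\sqrt t$. Also $\int|\psi-\Lambda(\nu,Y)|\,d\gamma_d\lesssim t$. Let $t\to0$. ∎

### 4.7. The remaining step sizes

We now return to MALA for $\pi^N$ and drop the restriction on $\delta$.

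**Lemma 4.9.** *Let $x^N\to x$ in $\mathcal H^s$, let $S_N\to S<\infty$, and fix $\varepsilon\in(0,1)$.*

1. *If $\delta\le N^{-2/3}$, then $k_N(\varepsilon)\ge N^{3/5}$ for large $N$.*
2. *If $S<1$ and $\delta\gtrsim N^{-1/3}$, then $k_N(\varepsilon)\ge N$ for large $N$.*
3. *If $S\ge1$ and $\delta N^{1/3}\to\infty$, then $k_N(\varepsilon)/(N^{1/3}L)\to\infty$.*

*Proof.* Identity (4.3) also holds for the present proposal. With (2.3), it gives, for $\delta\le1$ and $\|B\|_{\rm HS}\lesssim1$,

$$\sqrt{2\delta}\,\big|B\,\mathbb E[\xi f(Q)]\big|\lesssim\delta^2|Bu|+\delta^{3/2}(1+|Au|^2).\tag{4.7}$$

*Part 1.* As long as $|A(u^i-u^0)|\le1$, the increments of $Au^i$ have conditional mean and second moment $O(\delta)$, by (4.7). For $k=\lceil N^{3/5}\rceil$ we have $\delta k\to0$, so $|A(u^k-u^0)|\to0$ in probability. Under $\pi^N$ the first coordinate has bounded density. Hence $D_N(k)\to1$.

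For the other two parts, choose a unit vector $\mathbf e\in\mathbb R^N$ with $u^0=|u^0|\mathbf e$. Let $\Pi$ project onto the coordinates $j>N/2$, and let $\bar v$ be the mean of the proposal. Call a step *regular* if the following hold:

- $|A\xi|+|\langle\mathbf e,\xi\rangle|\le L$;
- $|\langle E\bar v,\xi\rangle|\le L|E\bar v|$ and $\big||E\xi|^2-\operatorname{tr}E\big|\le L\sqrt N$, for $E=I$ and $E=\Pi$;
- the proposal is rejected if $Q\le-L^2$.

With high probability the first $N$ steps are regular, and we work on this event. A regular step satisfies

$$|v|^2\ge2\delta(|\xi|^2-L^2),\qquad Q\le U(u)-U(v)+\tfrac12|\xi|^2,\tag{4.8}$$

and, if $\delta\le4$,

$$|v|^2-N=(1-\delta)^2(|u|^2-N)+\delta^2N+O\big(\delta|Au|^2+L\sqrt\delta(|u|+\sqrt N)\big).\tag{4.9}$$

*Part 2.* Take $u=u^0$. If $\delta\le4$, then (4.9) gives $|v|^2-|u|^2\gtrsim\delta N$, and (2.3) gives $Q\le-c\delta^2N$. If $\delta>4$, then (4.8) gives $Q\le-N$. So the chain does not move during the first $N$ steps.

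*Part 3.* Fix $K$ and let $k=\lceil KN^{1/3}L\rceil$. We show that $D_N(k)\to1$. Define

$$w(u)=\frac{|u|^2-N}{\sqrt{2N}},\qquad R(u)=\big(Au,\langle\mathbf e,u\rangle,w(u)\big).$$

Then $|R(u^0)|\gtrsim\sqrt N$, whereas $\pi^N(|R|\le L)\to1$. By passing to subsequences, it is enough to treat three ranges of $\delta$.

*(a) $\delta\ge\delta_0>0$.* If $\delta\ge2/3$, then (4.8) shows that no proposal lies in $\{|R|\le L\}$. Suppose $\delta<2/3$. By (4.8), $U$ increases by at most $2N$ per step, so $|u^i|\lesssim\sqrt{kN}$ for $i\le k$. Since $|A\mathbf e|+\|\Pi A\|\lesssim N^{-1/2}$, (2.1) gives $|\langle\mathbf e,g\rangle|+|\Pi g|\lesssim\sqrt k$ along the path.

Each acceptance therefore changes $\varpi=2|\Pi u|^2/N$ into $(1-\delta)^2\varpi+2\delta+o(1+\varpi)$. After $n$ acceptances,

$$\langle\mathbf e,u\rangle=(1-\delta)^n|u^0|+O(\sqrt k),\qquad\varpi=\frac1{1-\delta/2}+O((1-\delta)^{2n})+o(1).$$

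So either $\langle\mathbf e,u^k\rangle>L$ or $\varpi\ge1+\delta_0/4$. These conditions define a set of $\pi^N$-measure $o(1)$.

*(b) $LN^{-1/3}\le\delta=o(1)$.* Suppose a proposal satisfies $|R(v)|\le L$. From $u=v+\delta(u+g(u))-\sqrt{2\delta}\xi$ we get $|Au|\lesssim L$ and $|u|\lesssim\sqrt N$. Then (4.9) gives $|v|^2-|u|^2\ge\delta^2N/2$, and (2.3) gives $Q\le-cL^3$. So the chain does not enter $\{|R|\le L\}$.

*(c) $1\ll\delta N^{1/3}\le L$.* Put $R_*=N^{1/20}$. As in (b), a regular step that starts or ends in $\{|R|\le2R_*\}$ has $|Au|\lesssim R_*$ and $|u|\lesssim\sqrt N$. By (4.9), it changes $R$ by $o(1)$.

Fix $u$ in this set and put $b=\sigma\sqrt\delta w=o(1)$. By (2.3) and (2.4), both $Q$ and $Q^\circ$ equal $G_b+\sigma\Xi+O(\delta R_*^2)$ in $\mathbb L^2$, with $\Xi$ as in (4.2). The function $yf(y)$ is $1$-Lipschitz, so the smoothing argument in Lemma 4.2 applies to it. We obtain

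$$\mathbb Ef(Q)=a(b)+O(\eta),\qquad\mathbb E[Q^\circ f(Q)]=a(b)H(b)+O(\delta R_*^2L^3).$$

An accepted move changes $w$ by $-2\sqrt\delta Q^\circ/\sigma$. Lemma 4.1 gives $|H(b)|\le|b|$ and $a(b)\lesssim e^{-\sigma^2/8}$. Together with (4.7), this shows that one step of the chain from $u$ changes $R$ by an amount $\Delta R$ with

$$|\mathbb E\Delta R|\le\epsilon_N|R|+\delta,\qquad\mathbb E|\Delta R|^2\le\delta L^C,\qquad\epsilon_N=C\delta(e^{-\sigma^2/8}+\eta)=o(N^{-1/3}).$$

Consider the martingale formed by the centred increments of $R$ at steps starting in $\{|R|\le2R_*\}$. Since $\delta k\lesssim L^2$, Doob's inequality shows that w.h.p. its norm stays below a power of $L$ up to time $k$.

If $|R(u^k)|<R_*$, start from the last time at which $|R|\ge R_*$, subtract the martingale, and iterate the drift bound. This gives

$$|R(u^k)|\ge(1-\epsilon_N)^kR_*-L^{C}>L,$$

because $\epsilon_Nk=o(L)$. Hence $D_N(k)\to1$. ∎

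## 5. Conclusion

For the targets of [16], the leading behaviour of the mixing time of MALA does not depend on $\Psi$. It depends on the initial state only through $\|x^N\|_{\mathcal C}$. The acceptance probability $0.574$ is optimal in total variation from a typical state, but overdispersed and underdispersed states call for different tuning.

Several questions are not settled here.

- The proof uses the rotational symmetry of the Gaussian reference measure. It does not give cutoff for the non-Gaussian product targets of [17].
- The error terms depend on $\Psi$ and on the sequence $x^N$, and we give no rate for them.
- Outside the range in Assumption 2.2 we prove only the lower bounds needed for Theorem 2.5.
- The step size is constant along each run. The best time-dependent schedule remains to be found.
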